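\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title[Finiteness for Banach bundles]{A Short Proof of Lempert's Finiteness Theorem for Holomorphic Banach Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lempert proved that if $E$ is a holomorphic Banach bundle over a compact complex manifold $M$, with $H^q(M,E)$ finite dimensional and $H^{q+1}(M,E)$ Hausdorff, then $H^q(M,F)$ is finite dimensional for every compact perturbation $F$ of $E$. We give a short proof, by passing to bounded families of cochains modulo precompact ones. The method also shows that $H^{q+1}(M,F)$ is Hausdorff.
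\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cartan and Serre \cite{CS}, a holomorphic vector bundle of finite rank over a compact complex manifold $M$ has finite dimensional cohomology. In infinite rank this fails already for the sections of a trivial bundle. Some finiteness remains, however, when the transition functions differ from the identity by compact operators. Over the Riemann sphere this goes back to Gohberg \cite{Go}. For such a bundle $F$ over a general $M$, and for $V$ of finite rank, Leiterer \cite{Li} showed that $H^q(M,V)=0$ implies $\dim H^q(M,V\otimes F)<\infty$, provided the fibers of $F$ have the compact approximation property. Lempert \cite{Lm1} then derived these finiteness results from a stability theorem, based on the following notion.

\begin{definition}\label{def}
Let $E,F\to M$ be holomorphic Banach bundles. Suppose $M$ is covered by open sets $O_j$ carrying holomorphic homomorphisms $\varphi_j\colon E|O_j\to F|O_j$, such that each $\varphi_j$ is Fredholm on every fiber and each $\varphi_i-\varphi_j$ is compact on every fiber over $O_i\cap O_j$. Then $F$ is called a compact perturbation of $E$.
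\end{definition}

\begin{theorem}[Lempert]\label{main}
Let $F$ be a compact perturbation of a holomorphic Banach bundle $E$ over a compact complex manifold $M$, and let $q\ge0$. Assume that $\dim H^q(M,E)<\infty$ and that $H^{q+1}(M,E)$ is Hausdorff (as it is whenever its dimension is finite). Then $H^q(M,F)$ is finite dimensional and Hausdorff.
\end{theorem}

The topology in question is recalled in Section 2. For an application to the splitting of Banach bundles see Kim \cite{K}.

The only earlier proof we know is that of \cite{Lm1}. It constructs linear operators that extend cocycles, up to coboundaries, to a coarser cover, using the uniform $\bar\partial$ estimates of Range and Siu \cite{RS} in a \v Cech--Dolbeault double complex. It moves cochains between $E$ and $F$ by maps that commute with the coboundary only up to compact errors, and corrects them by Michael's selection theorem \cite{M}. Finally it collects the errors in $\sigma$-compact sets and removes them by Schwartz's perturbation theorem \cite{Sc}.

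Here none of these steps is needed, because the compact errors are divided out at the start. We replace each space of sections by the space of its bounded families modulo precompact ones. The $\varphi_j$ then become invertible and agree on overlaps, so that the \v Cech complexes of $E$ and $F$ become \emph{isomorphic} (Section 4). It remains to translate the hypothesis into a vanishing statement for the new complex, and the vanishing statement into the conclusion. Each translation concerns one bundle only, and is a short application of Banach's open mapping theorem (Section 3). From complex analysis we use Cauchy's estimates and the fact that Stein covers compute cohomology, as in \cite{CS}. No result of \cite{Lm1} is assumed.

The quotient construction comes from operator theory. For sequences in a Banach space it is due to Sadovskii \cite{Sa} and to Buoni, Harte and Wickstead \cite{BHW}. Its use to detect finite dimensional cohomology of complexes of Banach spaces is known from the study of joint essential spectra, see \cite{F,EP}; Lemmas \ref{vanish} and \ref{finite} adapt that idea to Fr\'echet spaces. From \cite{Lm1} we keep the three nested covers and the use of the Arzel\`a--Ascoli theorem.

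\section{The cohomology groups and their topology}

Operators will always be continuous and linear. Let $E\to M$ be a locally trivial holomorphic Banach bundle. If $E$ is trivial over an open set $U$, its holomorphic sections over $U$ form a Fr\'echet space $\Gamma(U,E)$ under locally uniform convergence. Cochains will be taken on countable covers $\fU=\{U_i\}$ by such sets, and we call $\fU$ Stein if all $U_i$ are. The spaces
\[
C^p(\fU,E)=\prod_{i_0,\dots,i_p}\Gamma(U_{i_0}\cap\dots\cap U_{i_p},E),\qquad C^{-1}(\fU,E)=0,
\]
are Fr\'echet, and with the \v Cech coboundary $\delta$ they form a complex $C(\fU,E)$. Its cocycles $Z^p(\fU,E)$ and cohomology groups $H^p(\fU,E)$ carry the subspace and quotient topologies. The direct limit $H^p(M,E)$ carries the finest locally convex topology making all canonical maps $\gamma_{\fU}\colon H^p(\fU,E)\to H^p(M,E)$ continuous.

We need Cartan's Theorem B for vector valued functions, due to Bishop \cite{Bi} and Bungart \cite{Bu}.

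\begin{theorem}\label{B}
If $U$ is a Stein manifold and $X$ a Banach space, then the trivial bundle $X\times U\to U$ has $H^p(U,X\times U)=0$ for $p\ge1$.
\end{theorem}

This is a formal consequence of the scalar case, by which
\[
0\to\cO(U)\to C^0(\fV,\cO)\to C^1(\fV,\cO)\to\cdots
\]
is exact for every countable Stein cover $\fV$ of $U$. Indeed, the terms are nuclear Fr\'echet spaces. The completed tensor product with $X$ preserves exact sequences of such spaces, and turns scalar holomorphic functions into $X$-valued ones; see \cite{Gr} or \cite[Chapter IX]{D}.

\begin{lemma}\label{leray}
If $\fU$ is Stein, then $\gamma_{\fU}$ is a topological isomorphism.
\end{lemma}

This is known in much greater generality \cite{Lm2}. In our case the open mapping theorem suffices.

\begin{proof}
Finite intersections of Stein open sets are Stein, so $\gamma_{\fU}$ is bijective by Theorem \ref{B} and Leray's theorem. Hence, if $\fU'$ is a Stein refinement of $\fU$, the operator
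\[
Z^p(\fU,E)\oplus C^{p-1}(\fU',E)\to Z^p(\fU',E),\qquad (f,g)\mapsto f|\fU'+\delta g,
\]
is onto, and so open. Thus the bijection $H^p(\fU,E)\to H^p(\fU',E)$ has a continuous inverse. Given any cover $\fV$, choose $\fU'$ to refine $\fV$ as well. Then $\gamma_{\fU}^{-1}\gamma_{\fV}$ is the composition of the continuous maps $H^p(\fV,E)\to H^p(\fU',E)\to H^p(\fU,E)$. Therefore $\gamma_{\fU}^{-1}$ is continuous.
\end{proof}

\section{Bounded families in Fr\'echet spaces}

We begin with a classical consequence of the open mapping theorem.

\begin{lemma}\label{lift}
If $u\colon X\to Y$ is a surjective operator of Fr\'echet spaces and $K\subset Y$ is compact, then $K\subset uK'$ for some compact $K'\subset X$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $N_j\subset X$ be the open ball of radius $2^{-j}$ about $0$ in a complete invariant metric. Put $N_0=X$ and $S_0=\{0\}$. If $K\subset u(S_j+N_j)$, then the open sets $u(x+N_{j+1})$, $x\in S_j+N_j$, cover $K$. So there is a finite $S_{j+1}\subset S_j+N_j$ with $K\subset u(S_{j+1}+N_{j+1})$. The union of the $S_j$ thus constructed is totally bounded; let $K'$ be its closure. Every point of $K$ is a limit of points $ux_j$ with $x_j\in S_j$, and so lies in the compact set $uK'$.
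\end{proof}

In this section $A,B,C$ denote cochain complexes of Fr\'echet spaces, with continuous differentials $\delta$; morphisms are continuous chain maps. If $\dim H^p(C)<\infty$, then $\delta C^{p-1}$ has a finite dimensional algebraic complement $L$ in $Z^p(C)$, and the surjection
\begin{equation}\label{open}
L\oplus C^{p-1}\to Z^p(C),\qquad (l,g)\mapsto l+\delta g,
\end{equation}
is open. It maps the open set $\{l\ne0\}$ onto $Z^p(C)\setminus\delta C^{p-1}$. Hence \emph{a finite dimensional $H^p(C)$ is Hausdorff}.

Let $T$ be a set. A family $(f_t)_{t\in T}$ in a Fr\'echet space $X$ is called bounded if its members form a bounded set, and precompact if they lie in a compact set. Define a vector space, with no topology, by
\[
\wt X=\{\text{bounded families}\}/\{\text{precompact families}\}.
\]
An operator $u\colon X\to Y$ induces a linear map $\wt u\colon\wt X\to\wt Y$. This construction respects sums and compositions of operators, and finite products of spaces. In particular a complex $C$ gives a complex of vector spaces $\wt C$.

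Call a morphism \emph{bounding} if in each degree it maps some neighborhood of $0$ to a bounded set. The two lemmas below concern the following property of a morphism $\beta\colon B\to C$:
\begin{equation}\label{zero}
\text{for every $T$, the induced map $H^q(\wt B)\to H^q(\wt C)$ is zero.}
\end{equation}
Explicitly, if $(f_t)$ is bounded in $B^q$ and $(\delta f_t)$ is precompact, then $\beta f_t=k_t+\delta g_t$, with $(k_t)$ precompact in $C^q$ and $(g_t)$ bounded in $C^{q-1}$.

\begin{lemma}\label{vanish}
If $\dim H^q(B)<\infty$ and $H^{q+1}(B)$ is Hausdorff, then every bounding morphism $\beta\colon B\to C$ satisfies \eqref{zero}.
\end{lemma}

\begin{proof}
Let $(f_t)$ be bounded in $B^q$, with $(\delta f_t)$ precompact. The space $\delta B^q$ is closed, hence Fr\'echet. By Lemma \ref{lift}, $(\delta f_t)$ is the coboundary of a precompact family. Subtracting this family, we may assume $f_t\in Z^q(B)$.

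Let $L$ be a complement of $\delta B^{q-1}$ in $Z^q(B)$. Choose a compact neighborhood $K$ of $0$ in $L$, and a neighborhood $N$ of $0$ in $B^{q-1}$ with $\beta N$ bounded. By \eqref{open}, $K+\delta N$ is a neighborhood of $0$ in $Z^q(B)$, so one multiple $\lambda(K+\delta N)$ contains all $f_t$. Thus $\beta f_t\in\lambda\beta K+\delta(\lambda\beta N)$, where $\lambda\beta K$ is compact and $\lambda\beta N$ is bounded.
\end{proof}

\begin{lemma}\label{finite}
Let $\alpha\colon A\to B$ be a bounding morphism and let $\beta\colon B\to C$ satisfy \eqref{zero}. If $\rho=\beta\alpha$ maps $H^q(A)$ onto $H^q(C)$, then $\dim H^q(C)<\infty$.
\end{lemma}

\begin{proof}
Choose an open neighborhood $N$ of $0$ in $Z^q(A)$ with $\alpha N$ bounded. Applying \eqref{zero} to $T=N$ and the family $(\alpha t)_{t\in N}$ we find
\[
\rho N\subset K+\delta G,
\]
with $K\subset C^q$ compact and $G\subset C^{q-1}$ bounded. We may replace $K$ by $K\cap Z^q(C)$. The operator $(a,g)\mapsto\rho a+\delta g$ maps $Z^q(A)\oplus C^{q-1}$ onto $Z^q(C)$, so by Lemma \ref{lift} we have $K\subset\rho K_1+\delta K_2$ with compact $K_1\subset Z^q(A)$ and $K_2\subset C^{q-1}$. Finitely many translates of $\frac12N$ cover $K_1$. Hence there is a finite $S\subset Z^q(C)$ such that
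\[
\rho N\subset S+\delta(G+K_2)+\tfrac12\rho N.
\]
Iterating this inclusion, for any $z\in\rho N$ we obtain sequences $s_j\in S$, $g_j\in G+K_2$ and $z_n\in\rho N$ with
\[
z=\sum_{j=0}^{n-1}2^{-j}s_j+\delta\sum_{j=0}^{n-1}2^{-j}g_j+2^{-n}z_n,\qquad n\ge1.
\]
All three sequences are bounded. So as $n\to\infty$ both sums converge and the last term tends to $0$, whence $z\in\operatorname{span}S+\delta C^{q-1}$. The classes of the elements of $\rho N$ span $H^q(C)$, and therefore so do those of $S$.
\end{proof}

\section{Compact perturbations}

Let $E,F\to M$ be holomorphic Banach bundles. Over an open set $U$ where they are trivial, with fibers $X$ and $Y$, we view a homomorphism $\varphi\colon E|U\to F|U$ as a holomorphic function $U\to\Hom(X,Y)$. It acts on sections, and so induces a map $\wt\varphi\colon\wt\Gamma(U,E)\to\wt\Gamma(U,F)$ of the corresponding spaces of bounded families modulo precompact ones.

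\begin{proposition}\label{ascoli}
If $k\colon U\to\Hom(X,Y)$ is holomorphic and its values are compact operators, then $\wt k=0$.
\end{proposition}

\begin{proof}
Let $(f_t)$ be bounded in $\Gamma(U,E)$. The functions $kf_t$ are locally uniformly bounded, hence equicontinuous by Cauchy's estimates. Their values $k(x)f_t(x)$ at any given $x$ lie in a compact set. By the Arzel\`a--Ascoli theorem $(kf_t)$ is precompact in $\Gamma(U,F)$.
\end{proof}

\begin{proposition}\label{iso}
Let $F$ be a compact perturbation of $E$. Then the points $x\in M$ have neighborhoods $\Omega_x$, over which $E$ and $F$ are trivial, with the following property. For every $T$ there are linear isomorphisms
\[
\Phi_U\colon\wt\Gamma(U,E)\to\wt\Gamma(U,F),
\]
one for each open $U$ contained in some $\Omega_x$, that commute with restrictions.
\end{proposition}

\begin{proof}
With notation as in Definition \ref{def}, pick $j$ with $x\in O_j$, and trivialize $E,F$ near $x$. As $\varphi_j(x)$ is Fredholm, there are $\psi\in\Hom(Y,X)$ and finite rank operators $k,l$ such that $\psi\varphi_j(x)=\id+k$ and $\varphi_j(x)\psi=\id+l$. The holomorphic functions $\psi\varphi_j-k$ and $\varphi_j\psi-l$ equal the identity at $x$, so they have holomorphic inverses on a neighborhood $\Omega_x\subset O_j$ of $x$.

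Let $U\subset\Omega_x$ be open. Since $\wt k=0$ and $\wt l=0$, both $\wt\psi\wt\varphi_j$ and $\wt\varphi_j\wt\psi$ are bijective over $U$. Hence so is $\Phi_U=\wt\varphi_j$. By Proposition \ref{ascoli} again, $\wt\varphi_i=\wt\varphi_j$ over $U$ whenever $U\subset O_i\cap O_j$. Thus $\Phi_U$ does not depend on the choice of $x$ and $j$, and consequently the $\Phi_U$ commute with restrictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose finitely many triples of concentric coordinate balls $U_i\Subset V_i\Subset W_i$, each $W_i$ inside some $\Omega_x$, so that the $U_i$ cover $M$. They form Stein covers $\fU,\fV,\fW$. By Lemma \ref{leray}, each of these covers computes the cohomology of $E$ and of $F$, including its topology. In particular, finite dimensional cohomology groups of $E$ or $F$ are Hausdorff, by the remark following \eqref{open}.

For either bundle, restriction from $\fW$ to $\fV$ is bounding. Indeed, the cochains whose components have norm $<1$ on the compact sets $\overline V_{i_0}\cap\dots\cap\overline V_{i_p}$ form a neighborhood of $0$ with bounded image. For the same reason restriction from $\fV$ to $\fU$ is bounding.

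The cochain spaces are finite products of spaces of sections, and the components of $\delta$ are signed sums of restrictions. So Proposition \ref{iso} gives, for every $T$, a commutative diagram of complexes
\[
\begin{CD}
\wt C(\fV,E) @>>> \wt C(\fU,E)\\
@V{\approx}VV @VV{\approx}V\\
\wt C(\fV,F) @>>> \wt C(\fU,F).
\end{CD}
\]
The top row induces zero on $H^q$ by Lemma \ref{vanish}. Hence so does the bottom row. Now Lemma \ref{finite} applies to the restrictions
\begin{equation}\label{ABC}
A=C(\fW,F)\xrightarrow{\ \alpha\ }B=C(\fV,F)\xrightarrow{\ \beta\ }C=C(\fU,F),
\end{equation}
and shows that $H^q(M,F)\approx H^q(\fU,F)$ is finite dimensional, hence also Hausdorff.
\end{proof}

We close with a complement, which is not needed for Theorem \ref{main}. An example at the end of \cite{Lm1} shows that neither of the two hypotheses on $E$ is by itself stable under compact perturbation. Together, however, they are.

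\begin{proposition}
Under the assumptions of Theorem \ref{main}, $H^{q+1}(M,F)$ is Hausdorff.
\end{proposition}

\begin{proof}
Keep the notation \eqref{ABC} and put $\rho=\beta\alpha$. Let $\nu$ be any continuous seminorm on $A^q$ so large that $\alpha\{\nu<1\}$ is bounded, and let $d(a)=\inf\{\nu(a-z):z\in Z^q(A)\}$. It suffices to show that $\delta a_n\to0$ implies $d(a_n)\to0$. For then $\delta$ embeds the Fr\'echet space $A^q/Z^q(A)$ topologically in $A^{q+1}$, and so has closed range.

Suppose the implication fails. After passing to a subsequence, dividing by $d(a_n)$ and subtracting cocycles, we have $\delta a_n\to0$, $d(a_n)=1$ and $\nu(a_n)<2$. Since $\beta$ satisfies \eqref{zero}, we can write $\rho a_n=k_n+\delta g_n$ with $(k_n)$ precompact, and we may assume $k_n\to k$. Then $\delta k=\lim\rho\delta a_n=0$, so $(\delta a_n,k_n-k)$ tends to $0$ in the Fr\'echet space
\[
P=\{(z,c)\in Z^{q+1}(A)\oplus C^q:\rho z=\delta c\}.
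\]
As $\rho$ is injective on $H^{q+1}$, the operator
\[
A^q\oplus Z^q(C)\to P,\qquad (a,c)\mapsto(\delta a,\rho a+c),
\]
is onto, hence open. Thus for large $n$ there is an $a\in A^q$ with $\nu(a)<1$ and $\delta a=\delta a_n$. This contradicts $d(a_n)=1$.
\end{proof}

\end{document}
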